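\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand\proofname{\bf Proof}

\begin{document}

\title{\LARGE\bf Sharp spectral conditions for hamiltonicity of $t$-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Fan, Lin and Lu asked which spectral conditions force a $t$-tough graph to be hamiltonian. Their answer for $t=1$ concerns graphs that are almost complete. We give an answer for $1<t<\frac32$ which has the best possible constant and applies at every density, down to graphs of bounded degree. We prove that a $t$-tough graph of large minimum degree $\delta$ is hamiltonian if its algebraic connectivity is at least $\delta^{1-1/2000}$ and its Laplacian spectral radius is at most $\frac{3-t}{2-t}\delta$. The required minimum degree depends only on $t$. Among graphs whose Laplacian eigenratio is bounded away from zero, we show that the corresponding threshold for the adjacency spectral radius is $\delta/\sqrt{2-t}$.

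\begin{flushleft}
\textbf{Keywords:} Toughness; hamiltonian cycle; spectral radius; Laplacian eigenvalues.
\end{flushleft}
\textbf{AMS Classification:} 05C50, 05C45

\section{Introduction}

For a real number $t>0$, a graph $G$ is \textit{$t$-tough} if deleting a vertex set $S$ never leaves more than $\max\{1,|S|/t\}$ components. Every hamiltonian graph is $1$-tough. Chv\'atal, who introduced the notion, expected a weak converse to hold.

\begin{conj}(See \cite{Ch})
For some constant $t_0$, all $t_0$-tough graphs of order at least three are hamiltonian.
\end{conj}

Bauer, Broersma and Veldman \cite{BBV} showed that $t_0$ cannot be smaller than $\frac94$. Below this value, toughness has to be combined with another hypothesis. Denote by $n$, $\delta$ and $\Delta$ the order, the minimum degree and the maximum degree of $G$. A classical result of Bauer, Broersma, van den Heuvel and Veldman \cite{BBHV} says that $\delta>\frac{n}{t+1}-1$ is such a hypothesis. Fan, Lin and Lu asked for a spectral one.

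\begin{prob}(See \cite{FLL})\label{prob}
Which spectral conditions force a $t$-tough graph to have a hamiltonian cycle?
\end{prob}

Let $\rho$ be the \textit{spectral radius} of the adjacency matrix of $G$, and let $0=\mu_1\leq\mu_2\leq\cdots\leq\mu_n$ be the eigenvalues of its Laplacian matrix $L$. Thus $\mu_2$ is the \textit{algebraic connectivity} and $\mu_n$ is the \textit{Laplacian spectral radius}. Fan, Lin and Lu \cite{FLL} determined the largest spectral radius of a non-hamiltonian $1$-tough graph of order $n\geq18$. It exceeds $n-4$, so their condition applies only to graphs that miss $O(n)$ edges. Related conditions for larger $t$ can be found in \cite{LJLZ}.

In sparse graphs, the useful spectral information is a gap in the spectrum. A gap implies toughness \cite{Gu,GH,GZ}. For instance, Gu and Haemers \cite{GH} proved that a connected non-complete graph is $\frac{\mu_2}{\mu_n-\mu_2}$-tough. A large gap implies hamiltonicity. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} proved that all sufficiently strong expanders are hamiltonian. Ma, Tang, Wang and Zheng \cite{MTWZ} deduced Gu's conjecture that $\mu_2/\mu_n\geq c$ suffices for some constant $c<1$. Brada\v{c} and Janzer \cite{BJ} and M\"uyesser \cite{Mu} treated smaller gaps for regular graphs whose degree is at least polylogarithmic in $n$. None of these hamiltonicity results uses toughness as a hypothesis.

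Our main theorem shows how far toughness allows the spectral condition to be relaxed.

\begin{thm}\label{thm::L}
For every $t$ with $1<t<\frac32$, there exists $\delta_0$ with the following property. If $G$ is a $t$-tough graph with minimum degree $\delta\geq\delta_0$ such that
$$\mu_2\geq\delta^{1-1/2000}\qquad\text{and}\qquad \mu_n\leq\frac{3-t}{2-t}\,\delta,$$
then $G$ contains a hamiltonian cycle.
\end{thm}

The number $\delta_0$ does not depend on $n$, so the theorem covers arbitrarily large graphs of bounded degree. For the adjacency spectral radius we obtain the following.

\begin{thm}\label{thm::A}
For $1<t<\frac32$ and $0<\gamma<1$, there exists $\delta_0$ with the following property. If $G$ is a $t$-tough graph with minimum degree $\delta\geq\delta_0$ such that
$$\mu_2\geq\gamma\mu_n\qquad\text{and}\qquad\rho\leq\frac{(1-\gamma)\delta}{\sqrt{2-t}},$$
then $G$ contains a hamiltonian cycle.
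\end{thm}

Both constants $\frac{3-t}{2-t}$ and $\frac1{\sqrt{2-t}}$ are best possible for every $t$ in this range.

\begin{thm}\label{thm::S}
For $1<t<\frac32$ and $0<\beta<1$, there exists $\gamma>0$ such that for every sufficiently large integer $\delta$, some non-hamiltonian $t$-tough graph with minimum degree $\delta$ satisfies
$$\mu_2\geq\gamma\mu_n,\qquad \mu_n\leq\Big(\frac{3-t}{2-t}+\beta\Big)\delta,\qquad \rho\leq\Big(\frac1{\sqrt{2-t}}+\beta\Big)\delta.$$
\end{thm}

We mention two consequences of Theorem \ref{thm::L}, both for large $\delta$. First, $\frac{3-t}{2-t}$ is at least $t+1$ and tends to $3$ as $t\to\frac32$. Hence for every $1<t<2$, a $t$-tough graph with $\mu_2\geq\delta^{1-1/2000}$ and $\delta\geq\frac{\mu_n}{t+1}$ is hamiltonian. This is a sparse analogue of the theorem in \cite{BBHV}, with $n$ replaced by $\mu_n$. Second, the bound of Gu and Haemers and Lemma \ref{lem::spec} below show that Theorem \ref{thm::L} applies to every non-complete graph with $\mu_2/\mu_n\geq c$, for any fixed $c>\frac12$. So for large minimum degree, every $c>\frac12$ works in Gu's conjecture. The graphs $K_{s,s+1}$ show that no $c<\frac12$ does.

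Theorems \ref{thm::L} and \ref{thm::A} follow from one general result. Write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. For a partition $V(G)=U\cup S\cup T$ into possibly empty sets, put
$$q(U,S)=\frac{2e(U)+e(U,T)}{\delta}.$$

\begin{thm}\label{thm::G}
For $1<t<\frac32$ and $C\geq1$, there exists $\delta_0$ with the following property. Let $G$ be a $t$-tough graph with $\delta\geq\delta_0$, and let $\eps=\delta^{-1/2000}$. Suppose that $\Delta\leq C\delta$, $\mu_2\geq\eps\delta$, and
\begin{equation}\label{equ::hall}
|S|-(2-t)|U|+2q(U,S)\geq\frac{\eps\,|U\cup S|\,|T|}{12n}
\end{equation}
for every partition $V(G)=U\cup S\cup T$. Then $G$ contains a hamiltonian cycle.
\end{thm}

Condition (\ref{equ::hall}) allows almost all edges at a set $U$ to go to a considerably smaller set $S$. A hamiltonian cycle must then use many of the few remaining edges at $U$. These edges have a negligible effect on the spectrum, and it is toughness that supplies them.

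\section{Proofs of Theorems \ref{thm::L} and \ref{thm::A}}

In this section we derive the two spectral conditions from Theorem \ref{thm::G}.

\begin{lem}(See \cite{BH})\label{lem::spec}
Let $G$ be a graph with at least one edge. Then $\mu_n\geq\Delta+1$, and $e(X,V(G)\setminus X)\geq\mu_2|X|(n-|X|)/n$ for every $X\subseteq V(G)$. If $G$ is not complete, then $\mu_2\leq\delta$.
\end{lem}

Put $k=\frac1{2-t}$, so that $1<k<2$. Fix a partition $V(G)=U\cup S\cup T$, and write $q=q(U,S)$. Summing the degrees over $U$ gives
\begin{equation}\label{equ::q}
q\geq|U|-e(U,S)/\delta.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm::L}]
We have $\Delta\leq\mu_n\leq(1+k)\delta\leq3\delta$. For the vector $f=\one_U-k\one_S$,
$$(1+k)^2e(U,S)+e(U\cup S,T)\leq f^{\top}Lf\leq(1+k)\delta\,(|U|+k^2|S|).$$
Together with (\ref{equ::q}), this yields
$$\frac{1+k}{k^2}\,q\geq(2-t)|U|-|S|+\frac{e(U\cup S,T)}{k^2(1+k)\delta}.$$
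Since $\frac{1+k}{k^2}\leq2$ and $k^2(1+k)\leq12$, Lemma \ref{lem::spec} gives (\ref{equ::hall}). Hence Theorem \ref{thm::G} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm::A}]
We may assume that $G$ is not complete. By Lemma \ref{lem::spec}, $\Delta\leq\mu_n\leq\delta/\gamma$ and $\mu_2\geq\gamma\delta$. Moreover,
$$e(U,S)\leq\rho\sqrt{|U||S|}\leq(1-\gamma)\delta\,\frac{|U|+k|S|}{2}.$$
By (\ref{equ::q}), $2q\geq2q/k\geq(2-t)|U|-|S|+\frac\gamma2|U\cup S|$. As $\eps\leq\gamma$ for large $\delta$, Theorem \ref{thm::G} applies.
\end{proof}

\section{Proof of Theorem \ref{thm::S}}

The construction modifies the tough graphs without $2$-factors of Chv\'atal \cite{Ch} and of Bauer and Schmeichel \cite{BS}, so as to keep the largest eigenvalues small.

\begin{proof}[\bf Proof of Theorem \ref{thm::S}]
Let
$$i=\Big\lceil\frac{\delta+4}{2-t}\Big\rceil,\qquad j=2(i-\delta)-1,\qquad a=\Big\lceil\frac{\beta\delta}4\Big\rceil.$$
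For large $\delta$ we have $0<j<i<2\delta$. Take a complete bipartite graph with parts $S$ and $I$ of sizes $\delta$ and $i$, and two further disjoint cliques $T_1,T_2$ of order $\delta+1$. Choose $a$-subsets $S'\subseteq S$, $T_1'\subseteq T_1$ and $T_2'\subseteq T_2$, and join $S'$ completely to $T_1'\cup T_2'$. Finally, add a matching of size $j$ between $I$ and $T_1\cup T_2$. The resulting graph $G$ has minimum degree $\delta$. A hamiltonian cycle would have $2i$ edges at $I$, but it can have at most $2\delta+j=2i-1$. So $G$ is not hamiltonian.

Suppose that $G-X$ has $c\geq2$ components. We show that $|X|\geq tc$.

{\flushleft\bf Case 1.} $S\not\subseteq X$ and $I\not\subseteq X$.

Here $c\leq3$. If $|X|<a$, then $G-X$ is connected. Hence $|X|\geq a\geq3t$.

{\flushleft\bf Case 2.} $I\subseteq X$.

Here $c\leq\delta+2$, and $|X|\geq i\geq t(\delta+4)$ because $t(2-t)\leq1$.

{\flushleft\bf Case 3.} $S\subseteq X$.

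Let $x\leq j$ be the number of matched vertices of $T_1\cup T_2$ in $X$. Then $c\leq i-j+x+2$. Since $t>1$,
$$|X|-tc\geq\delta+x-t(i-j+x+2)\geq\delta+j-t(i+2)=(2-t)i-\delta-1-2t\geq0.$$

Thus $G$ is $t$-tough. It is the edge-disjoint union of $K_{\delta,i}\cup2K_{\delta+1}$, a copy of $K_{a,2a}$ and a matching. Therefore $\mu_n\leq\delta+i+3a+2$ and $\rho\leq\sqrt{\delta i}+2a+1$, which gives the two upper bounds.

It remains to estimate $\mu_2$. For a vertex $v$, let $v'$ be uniformly random in $I$ if $v\in S$, let it be uniformly random in $T_l'$ if $v\in T_l$, and let $v'=v$ if $v\in I$. Independently, let $v''$ be uniformly random in $S'$. Let $f\perp\one$, and let $\bar f$ be the mean of $f$ on $S'$. Then
$$\|f\|^2\leq\sum_v(f(v)-\bar f)^2\leq2\sum_v\mathbb E\big[(f(v)-f(v'))^2+(f(v')-f(v''))^2\big]=O\Big(\frac1a+\frac n{a^2}\Big)f^{\top}Lf.$$
Hence $\mu_2=\Omega(\beta^2\delta)$, and the theorem follows.
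\end{proof}

\section{Proof of Theorem \ref{thm::G}}

Throughout this section, $G=(V,E)$ satisfies the hypotheses of Theorem \ref{thm::G}, and $\delta$ is sufficiently large. Implied constants depend only on $t$ and $C$, and $o(1)$ refers to $\delta\to\infty$. For a function $f$ on vertices, write $f(X)=\sum_{v\in X}f(v)$. For a function $w$ on edges, let $d_w(v)$ be its sum over the edges at $v$.

The proof has three ingredients. First, toughness yields a fractional $2$-factor consisting of a part with small weights and a part which is half an average of subcubic multigraphs. Second, the latter part can be rounded to a linear forest, almost without changing the average degree in any neighbourhood. This leads to a cover by paths whose ends are sparse everywhere. Third, a set that was put aside in advance turns any such cover into a hamiltonian cycle. We begin with two probabilistic tools.

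\begin{lem}(Local Lemma, see \cite{AS})\label{lem::LLL}
Consider finitely many events $\mathcal E$, each determined by a nonempty set $\operatorname{var}(\mathcal E)$ of variables from an independent family. With positive probability none of them occurs, provided that one of the following holds.
\begin{enumerate}
\item[(i)] Each event has probability at most $p$ and shares variables with at most $d$ others, where $\mathrm e\,p(d+1)\leq1$.
\item[(ii)] For each variable $\xi$, the sum of $2^{|\operatorname{var}(\mathcal E)|}\Pr(\mathcal E)$ over the events with $\xi\in\operatorname{var}(\mathcal E)$ is at most $\frac12$.
\end{enumerate}
\end{lem}

Part (ii) is the general form of the Local Lemma with the weights $2^{|\operatorname{var}(\mathcal E)|}\Pr(\mathcal E)$.

\begin{lem}\label{lem::conc}
Let $N\geq\delta$, and let $Y_1,\ldots,Y_l$ be functions of independent variables with $|Y_j|=O(1)$. Suppose that each $Y_j$ depends on at most $N^{1/10}$ variables, and that each variable affects at most $N^{1/10}$ of the $Y_j$. Consider linear forms in the $Y_j$, each with $O(N)$ nonzero coefficients of size $O(1)$, such that each $Y_j$ occurs in at most $N^3$ forms. Then for some outcome, every form is within $N^{3/4}$ of its mean.
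\end{lem}

\begin{proof}
A form depends on $O(N^{1.1})$ variables, each of which changes it by $O(N^{0.1})$. By the bounded differences inequality \cite{McD}, it deviates by more than $N^{3/4}$ with probability $\exp(-\Omega(N^{0.2}))$. It shares variables with $O(N^5)$ other forms, so Lemma \ref{lem::LLL}(i) applies.
\end{proof}

\subsection{A fractional $2$-factor}

Let $2G$ be the multigraph obtained from $G$ by doubling every edge. Let $\mathcal J(G)$ be the set of spanning subgraphs of $2G$ with maximum degree at most $3$. Denote the independence number by $\alpha$.

\begin{lem}(Lov\'asz \cite{Lo})\label{lem::Lovasz}
Let $M$ be a multigraph, and let $0\leq g\leq f$ be integer functions on $V(M)$. The minimum of $\sum_v\max\{0,g(v)-d_J(v)\}$ over all spanning subgraphs $J$ with $d_J\leq f$ equals
$$\max\Big\{g(Y)-\sum_{y\in Y}d_{M-X}(y)-f(X)+\operatorname{odd}(X,Y)\Big\}.$$
Here the maximum is over disjoint $X,Y\subseteq V(M)$, and $\operatorname{odd}(X,Y)$ counts the components $K$ of $M-X-Y$ such that $g=f$ on $K$ and $f(K)+e(K,Y)$ is odd.
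\end{lem}

\begin{lem}\label{lem::tough}
Let $U,S\subseteq V$ be disjoint with $|U|\leq n-2$. Then some $J\in\mathcal J(G)$ satisfies $d_J(S)=0$ and
$$d_J(U)\geq3|U|-2|S|-(3-2t)\,\alpha(G[U]).$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem::Lovasz} to $2(G-S)$ with $f=3$ and $g=3\cdot\one_U$. Let $\phi$ be the common value in that lemma. We must show that $\phi\leq2|S|+(3-2t)\alpha(G[U])$. Choose a maximizing pair $(X,Y)$ with $Y$ minimal, and write $d(y)$ for the degree of $y$ in $G-S-X$. Since all multiplicities are even, the components counted by $\operatorname{odd}(X,Y)$ are those of odd order contained in $U$. We call them odd.

Removing a vertex $y$ from $Y$ destroys at most $d(y)$ odd components. The minimality of $Y$ therefore gives $g(y)>d(y)$, so $y\in U$ and $d(y)\leq2$. If $d(y)=2$, then minimality requires the number of odd components to drop by two. This is impossible, since two odd components together with $y$ form an odd component. Hence $d(y)\leq1$ for all $y\in Y$, and
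$$\phi+3|X|=\sum_{y\in Y}(3-2d(y))+\operatorname{odd}(X,Y).$$

Divide the vertices of $Y$ and the odd components into groups as in the table below. The second column is the contribution of a group to the right-hand side. For each group we delete at most $x$ further vertices and obtain $c$ components inside that group. In the fourth row we delete the neighbours of $j-1$ of the $j$ vertices of $Y$, and in the fifth row we delete the neighbour of $y$. The last column counts the vertices of the group that are isolated in $G[Y]$.
\begin{center}
\begin{tabular}{lcccc}
\hline
group & contribution & $c$ & $x$ & $i$\\
\hline
$y\in Y$ with $d(y)=0$ & $3$ & $1$ & $0$ & $1$\\
two adjacent vertices of $Y$ & $2$ & $1$ & $0$ & $0$\\
an odd component with no neighbour in $Y$ & $1$ & $1$ & $0$ & $0$\\
an odd component and its $j\geq1$ neighbours in $Y$ & $j+1$ & $j$ & $j-1$ & $j$\\
any other $y\in Y$ & $1$ & $1$ & $1$ & $1$\\
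\hline
\end{tabular}
\end{center}
In every row the contribution is at most $2tc-2x+(3-2t)i$.

Now let $c$, $x$ and $i$ denote the totals over all groups. Then $i\leq\alpha(G[U])$. We also have $tc\leq|S|+|X|+x$. For $c\neq1$ this follows from toughness. For $c=1$ it could fail only if at most one vertex is deleted. As $G$ is $2$-connected, the component inside $U$ would then have at least $n-1$ vertices, which is excluded. Therefore $\phi+3|X|\leq2|S|+2|X|+(3-2t)\alpha(G[U])$, as required.
\end{proof}

A \textit{mixed weighting} of a subgraph $G'$ of $G$ is a pair $(z,p)$ of functions on $E(G')$ such that $2z$ is a convex combination of the multiplicity functions of members of $\mathcal J(G')$, and $0\leq p=O(1/\delta)$. Its \textit{degree} at $v$ is $d_z(v)+d_p(v)$. Note that $d_z\leq\frac32$.

Given $J,J'\in\mathcal J(G)$, at each vertex we \textit{tie} as many edges of $J\setminus J'$ as possible to distinct edges of $J'\setminus J$. The ties arrange $J\triangle J'$ into alternating trails. Exchanging the edges of $J$ along one trail gives a member of $\mathcal J(G)$, because every degree moves towards its value in $J'$. The exchange changes $d_J$ by $0$ or by a vector $\pm\one_u\pm\one_v$, and these changes sum to $d_{J'}-d_J$. The next proof uses this exchange property in the same way as the theory of jump systems \cite{BC}.

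\begin{lem}\label{lem::LP}
Let $b:V\to[2-\eps^2,2+\eps^2]$. Then $G$ has a mixed weighting $(z,p)$ with $p\leq3/\delta$ and $d_z+d_p=b$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the polytope of all vectors $d_z+d_p$ with $p\leq3/\delta$. By separation, it suffices to show that
\begin{equation}\label{equ::dual}
\max_{x\in\mathcal D}\langle y,x\rangle\geq\langle y,b\rangle\qquad\text{for all }y\in\mathbb R^V.
\end{equation}

First let $y=\one_U-\one_S$, where $V=U\cup S\cup T$ is a partition, and put $q=q(U,S)$. The maximum of $\langle y,d_p\rangle$ is $3q$. If $|U|\geq n-1$, then $q\geq n-1-C$ by (\ref{equ::q}), and (\ref{equ::dual}) follows. Otherwise Lemma \ref{lem::tough} gives
\begin{equation}\label{equ::slack}
\max_{x\in\mathcal D}\langle y,x\rangle-2(|U|-|S|)\geq\big[|S|-(2-t)|U|+2q\big]+\big(\tfrac32-t\big)\big[|U|-\alpha(G[U])\big].
\end{equation}
Both brackets are nonnegative, the first by (\ref{equ::hall}). If $|T|\geq\frac{t-1}4n$, then the first bracket is $\Omega(\eps|U\cup S|)$ by (\ref{equ::hall}). If $|T|<\frac{t-1}4n$ and $|U|\leq\frac n2$, then it is at least $\frac{t-1}4n$. If $|U|>\frac n2$, then the second bracket is $\Omega(n)$, because toughness gives $\alpha(G)\leq\frac n{t+1}$. So the right-hand side of (\ref{equ::slack}) is always at least $\eps^2|U\cup S|$, and (\ref{equ::dual}) holds.

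Now let $y$ be arbitrary. For $\tau>0$ put $y^\tau=\one_{\{y>\tau\}}-\one_{\{y<-\tau\}}$, so that $y=\int_0^\infty y^\tau\,d\tau$. For a vector $w=\pm\one_u\pm\one_v$, the inequality $\langle y^\tau,w\rangle>0$ implies $\langle y,w\rangle>0$. Choose $J$ and $p$ maximizing $\langle y,d_J\rangle$ and $\langle y,d_p\rangle$. Then neither an exchange along a trail nor a change of $p$ on one edge can increase the inner product with $y^\tau$. Hence $\frac12d_J+d_p$ maximizes $\langle y^\tau,\cdot\rangle$ on $\mathcal D$ for all $\tau$ simultaneously. Integrating over $\tau$ gives (\ref{equ::dual}).
\end{proof}

Fix a maximum cut $V=A\cup B$ with $|A|\geq|B|$. Let $H$ be the bipartite graph formed by its edges, and let $\chi=\one_A-\one_B$. Moving all vertices of a set to the other side cannot enlarge the cut, so $H$ contains at least half of every edge cut of $G$. Thus the degrees of $H$ lie in $[\delta/2,C\delta]$, both sides have size $\Theta(n)$, and Lemma \ref{lem::spec} gives
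\begin{equation}\label{equ::exp}
e_H(X,V\setminus X)\geq\eps\delta|X|/4\qquad\text{whenever }|X|\leq n/2.
\end{equation}
Apply Lemma \ref{lem::LP} with $b=2\pm\eps^3\chi-\eps^3d_G/\delta$, and then add $\eps^3/\delta$ to $p$ on every edge. We obtain mixed weightings $(z^\pm,p^\pm)$ with degrees $2\pm\eps^3\chi$ and with $\eps^3/\delta\leq p^\pm\leq4/\delta$.

For $v,x\in V$, let $\omega_v(x)=\sum_{u\in N_G(v)}(z^++z^-)(ux)$, where non-edges have weight zero. Then $\omega_v(x)\leq3$ and $\omega_v(V)=O(\delta)$. List the support of $\omega_v$ in nonincreasing order of weight, and cut the list into consecutive blocks of size $\delta$, the last one possibly smaller. The \textit{test sets} are these blocks and the neighbourhoods $N_G(v)$ and $N_H(v)$, for all $v\in V$. Each test set has size $O(\delta)$, and each vertex lies in $O(\delta^2)$ test sets.

A set $Z$ is \textit{$\theta$-sparse} if it has at most $\theta\delta$ vertices in every test set. The largest weight in a block is at most the mean weight in the previous block. Hence such a set satisfies
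\begin{equation}\label{equ::omega}
\omega_v(Z)\leq\theta\,(3\delta+\omega_v(V))=O(\theta\delta)\qquad\text{for all }v\in V.
\end{equation}

\begin{lem}\label{lem::delete}
If $Z$ is $\eps^5$-sparse, then $G-Z$ has a mixed weighting with all degrees equal to $2$.
\end{lem}

\begin{proof}
Let $V'=V\setminus Z$ and $H'=H-Z$. For $\lambda\in[-1,1]$, restrict the weighting
$$\tfrac{1+\lambda}2(z^+,p^+)+\tfrac{1-\lambda}2(z^-,p^-)$$
to $G-Z$. Let $\ell(u)\leq3$ be the degree that $u\in V'$ loses. By (\ref{equ::omega}) and $p^\pm\leq4/\delta$, we have $\ell(N_G(v)\cap V')=O(\eps^5\delta)$ for all $v$. For each $u\in V'$, add $\ell(u)/d_{H'}(u)$ to $p$ on every edge of $H'$ at $u$. The result is a mixed weighting with degrees $2+g$, where $g(v)=\lambda\eps^3\chi(v)+O(\eps^5)$.

The sum $\sum_{v\in V'}\chi(v)g(v)=(\lambda\eps^3+O(\eps^5))|V'|$ depends continuously on $\lambda$, so it vanishes for some $\lambda$. For this $\lambda$ we have $g=O(\eps^5)$.

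Give every edge of $H'$ capacity $\eps^3/\delta$ in both directions. Let $X\subseteq V'$ with $|X|\leq|V'|/2$. By (\ref{equ::exp}) and the sparseness of $Z$, the cut around $X$ has capacity at least $\eps^4|X|/5$, which is at least $|\sum_{v\in X}\chi(v)g(v)|$. By the max-flow min-cut theorem, there is a flow with net outflow $\chi(v)g(v)$ at every $v$. On each edge of $H'$, subtract from $p$ the signed flow from $A$ to $B$. Then $p$ stays nonnegative and every degree becomes $2$.
\end{proof}

\subsection{Rounding to a linear forest}

The next lemma combines two known ideas. One is to merge subgraphs along alternating paths that have been cut into short pieces, as Arora, Frieze and Kaplan \cite{AFK} did for matchings. The other is that a cubic graph splits into two linear forests \cite{AEH}, of which we need a locally random version.

\begin{lem}\label{lem::round}
Let $(z,p)$ be a mixed weighting of $G'\subseteq G$ with all degrees $2$. For $f:V(G')\to\mathbb R$, put
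$$\|f\|_*=\max_v\Big|\sum_u\frac{p(uv)}{d_p(u)}f(u)\Big|.$$
Then $G'$ has a spanning linear forest $F$ whose paths have at most $\delta^{1/25}$ edges, and which satisfies $\|d_F-d_z\|_*=O(\delta^{-1/50})$.
\end{lem}

\begin{proof}
Since $\frac12\leq d_p\leq2$, the coefficients in the definition are $O(1/\delta)$, and $\|f\|_*\leq4\max|f|$.

We use the following random operation. Suppose that some edges are tied into open or closed trails, each edge having at most two ties. To \textit{chop with parameter $N$}, delete each of these edges independently with probability $N^{-1/50}$, and then delete every remaining trail that has more than $N^{1/25}$ edges. The surviving trails are the \textit{pieces}. Every edge tosses a fair coin, and a piece uses the coin of its first edge in a fixed order. An edge is deleted with probability $O(N^{-1/50})$. Its survival and the coin of its piece depend only on the variables of edges within distance $N^{1/25}+1$ along its trail.

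{\flushleft\bf Step 1.} There is $J\in\mathcal J(G')$ with $\|d_J-2d_z\|_*=O(\delta^{-1/50})$.

For a large power $m$ of two, choose a list of $m$ members of $\mathcal J(G')$ whose mean degree at every vertex is within $1/\delta$ of $2d_z$. Split the list into pairs. For each pair $J,J'$, tie $J\triangle J'$ as above and chop it with parameter $N=m\delta$. Replace the pair by a single graph. It consists of $J\cap J'$ and, from each piece, either its edges in $J$ or its edges in $J'$, according to the coin.

At most one of two tied edges is selected, so the new graph lies in $\mathcal J(G')$. Its expected degrees are $\frac12(d_J+d_{J'})+O(N^{-1/50})$. Apply Lemma \ref{lem::conc} to the degrees of the $m/2$ new graphs. For some outcome, the mean degree vector of the list changes by $O(N^{-1/50}+N^{-1/4})$ in $\|\cdot\|_*$. Repeat until one graph remains. The errors form a geometric series with sum $O(\delta^{-1/50})$.

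{\flushleft\bf Step 2.} There is $F_0\subseteq G'$ with maximum degree at most $2$ and no cycle of length at most $\delta^{1/25}$, such that $\|d_{F_0}-\frac12d_J\|_*=O(\delta^{-1/50})$.

Call an edge \textit{single} or \textit{double} according to its multiplicity in $J$. If the single edges contain an even cycle, double every second edge of it and delete the others. This preserves all degrees, so we may assume that there is no such cycle. Then the cycles of single edges are edge-disjoint, and hence vertex-disjoint. The double edges form a matching that avoids these cycles.

Contract the double edges. This gives a loopless multigraph $J^*$ whose edges are the single edges, and in which contracted vertices have degree at most two. By \cite[Lemma 6.1.1]{BM}, the edges of $J^*$ can be coloured red and blue so that every vertex of degree at least two sees both colours, apart from one vertex in each component that is an odd cycle. At each vertex that sees both colours, tie one red edge to one blue edge.

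Chop with parameter $\delta$, and interchange the colours on each piece whose coin shows heads. Then consider each cycle of single edges in $J$ of length at most $\delta^{1/25}$. If it has survived and is monochromatic, change the colour of its first edge. Let $F_0$ consist of the red edges and one copy of each double edge.

No vertex has three red edges, and a vertex on a double edge has at most one single edge. So $F_0$ has maximum degree at most two. Suppose that a cycle of $F_0$ contains a double edge. The two single edges at the corresponding contracted vertex are both red and were not recoloured, so they are not tied. This vertex is therefore the exceptional vertex of a component of $J^*$ that is an odd cycle, and this whole component is red. That is impossible, since the component contains a tied pair and none of its edges was recoloured. Short cycles of single edges have been destroyed by the recolouring.

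The procedure is symmetric in the two colours, so $\mathbb E\,d_{F_0}=\frac12d_J+O(\delta^{-1/50})$. Each degree depends on $O(\delta^{2/25})$ variables, and each variable affects $O(\delta^{2/25})$ degrees. Lemma \ref{lem::conc} with $N=\delta$ completes this step.

{\flushleft\bf Step 3.} The forest $F$.

Tie adjacent edges of $F_0$, chop with parameter $\delta$, and let $F$ consist of the pieces. No cycle survives. One more application of Lemma \ref{lem::conc} gives an outcome with $\|d_F-d_{F_0}\|_*=O(\delta^{-1/50})$.
\end{proof}

\subsection{The absorbing set}

We now build an absorbing set, in the sense of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, inside $H$. It plays the role of the linking structure in \cite{DMMPS}, but it has to accept a linear number of paths.

Call a set \textit{$\eta$-uniform} if it is $O(\eta)$-sparse and every vertex has $\Omega(\eta\delta)$ neighbours in it in $H$. By double counting, such a set has $\Theta(\eta n)$ vertices in each of $A$ and $B$.

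Since $|A|\geq\frac n2$ and $\alpha(G)\leq\frac n{t+1}$, a maximal matching of $G[A]$ has $\Omega(n)$ edges. Colour $V$ randomly with $\kappa=\lceil\eps^{-21}\rceil$ colours, giving the two ends of each edge of this matching the same colour and making all other choices independently. By Lemma \ref{lem::conc}, we may assume that every test set $N$ has $|N|/\kappa\pm\delta^{3/4}$ vertices of each colour. Then for $\eta\geq\eps^{21}$, any union of $\lceil\eta\kappa\rceil$ colour classes is $\eta$-uniform. We can therefore fix the following disjoint sets:
\begin{itemize}
\item an $O(\eps^{21})$-sparse set $Q$ formed by $2k_0$ disjoint edges of $G[A]$ and $3k_0$ vertices of $B$, where $k_0=\Theta(\eps^{21}n)$, taken from the class with the most matching edges;
\item two $\eps^{20}$-uniform sets $\Gamma^+$ and $\Gamma^-$, whose union we denote by $\Gamma$;
\item two $\eps^{19}$-uniform sets $\Pi$ and $U_1$, and an $\eps^{12}$-uniform set $U_2$.
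\end{itemize}

Let $K=4\lceil\eps^{-3}\rceil$, and let $W$ and $U$ be disjoint sets. A \textit{router} with \textit{terminals} $W$, \textit{hubs} $U$ and \textit{capacity} $m$ consists of $D=O(1)$ \textit{tree paths} of length $K$ from each vertex of $W\cup U$ to $U$, and $D$ \textit{cross paths} of length $K+1$ from each vertex of $U\cap A$ to $U\cap B$. All these paths lie in $H$. Their interiors are pairwise disjoint and avoid $W\cup U$. Moreover, we require the following.
\begin{enumerate}
\item[(R1)] If $X\subseteq W\cup U$ and $|X|\leq m$, then the tree paths from $X$ reach at least $40|X|$ hubs.
\item[(R2)] If $X\subseteq U\cap A$ and $Y\subseteq U\cap B$ have size at least $m/2400$, then some cross path goes from $X$ to $Y$.
\end{enumerate}
In the next proof, the Local Lemma is applied to connected sets in the manner of Bilu and Linial \cite{BL}.

\begin{lem}\label{lem::router}
Let $\eps^{19}\leq\eta\leq\eps^{12}$. Let $U$ be $\eta$-uniform, let $W\subseteq V\setminus U$ be $O(\eta)$-sparse, and let $R\supseteq W\cup U$ be $O(\eps^{12})$-sparse. Then there is a router with terminals $W$, hubs $U$ and capacity $\Theta(\eta n)$, whose paths have no interior vertex in $R$ and whose vertex set is $O(\eta K^2)$-sparse.
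\end{lem}

\begin{proof}
For $k\in\{K,K+1\}$ and $x\in W\cup U$, consider the walk that makes $k-1$ steps of the simple random walk on $H$ from $x$, and then moves to a uniformly random $H$-neighbour in $U$. Let $\pi_k(x,u)$ be the probability that it ends at $u$, and let $\pi_k(X,Y)$ be the sum of these probabilities over $X\times Y$.

Write $d=d_H$. Let $P$ be the transition operator of the simple random walk, and use the inner product with weights $d(v)$. By (\ref{equ::exp}) and Cheeger's inequality \cite{Chung}, all eigenvalues of $P$ other than the simple eigenvalues $\pm1$ have absolute value at most $1-\Omega(\eps^2)$. Their $(k-2)$th powers are thus at most $\eps$ in absolute value. Let $X\subseteq W\cup U$ lie in one side of $H$, and let $Y\subseteq U$ lie in the side reached from it in $k$ steps. Put
$$f(v)=\frac1{d(v)}\sum_{x\in X\cap N_H(v)}\frac1{d(x)},\qquad g(v)=\frac{|N_H(v)\cap Y|}{|N_H(v)\cap U|}.$$
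Then $f=O(\eta/\delta)$ and $\langle f,\one\rangle=|X|$, while $g\leq1$ and $\langle g,\one\rangle=\Theta(\delta|Y|/\eta)$. Hence $\|f\|\|g\|=O(\sqrt{|X||Y|})$, and
\begin{equation}\label{equ::mix}
\pi_k(X,Y)=\langle f,P^{k-2}g\rangle=\Theta\Big(\frac{|X||Y|}{\eta n}\Big)+O\big(\eps\sqrt{|X||Y|}\big).
\end{equation}
The operator $P$ does not increase the maximum of $f$. So, summed over all $x\in W\cup U$, the probability of visiting a given vertex at a given time from $1$ to $k-1$ is $O(\eta)$. It follows that $\sum_x\pi_k(x,u)=O(1)$ for each $u\in U$.

By (\ref{equ::mix}), we can choose $m=\Theta(\eta n)$ such that $\pi_K(X,Y)\leq|X|/4$ whenever $|X|\leq m$ and $|Y|\leq40|X|$. Then let $D$ be a large constant. Choose all tree paths and cross paths as independent walks of the above kind, and regard the at most $2D$ walks from $x$ as one variable $\xi_x$. We list five kinds of bad events, and bound their contributions to the sum in Lemma \ref{lem::LLL}(ii) for a fixed $\xi_x$.

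(a) \textit{A walk from $x$ ends at $x$ or has an interior vertex in $R$, or two interior positions of the walks from $x$ coincide.} The probability is $O(1/(\eta\delta)+K\eps^{12}+K^2/\delta)=o(1)$.

(b) \textit{A walk from $x$ and a walk from a given $x'\neq x$ share an interior vertex.} The sum of the probabilities over $x'$ is $O(K^2\eta)=o(1)$.

(c) \textit{For a given test set $N$, each of $h$ given variables has an interior vertex in $N$.} The expected number of variables with an interior vertex in $N$ is at most some $\Lambda=\Theta(K\eta\delta)$, and we take $h=\lceil20\Lambda\rceil+1$. The walks from $x$ meet $O(K\delta^2)$ test sets. So the contribution is at most
$$O(K\delta^2)\,2^h\frac{\Lambda^{h-1}}{(h-1)!}=O(K\delta^2\,3^{-h})=o(1).$$

(d) \textit{For a given set $X$ of $j\leq m$ starting vertices in one side of $H$, the set $Y$ of ends of their tree paths has size less than $40j$, and the bipartite incidence graph between $X$ and a copy of $Y$ is connected.} If $x\in X$, then the incidence graph has a spanning tree rooted at $x$ with fewer than $41j$ edges. We specify it by a plane tree, an index in $\{1,\ldots,D\}$ on each edge naming the walk used, and a vertex of $G$ at each node. There are at most $(4D)^{41j}$ indexed plane trees. Since $\pi_K$ has bounded row and column sums, the probabilities that the named walks have the prescribed ends sum to $O(1)^{41j}$ over the choices of vertices. At least $Dj/2$ other walks must also end in $Y$. Their probabilities of doing so sum to at most $Dj/4$, so by the AM--GM inequality they all do so with probability at most $2^{-Dj/2}$. The contribution is therefore at most $\sum_{j\geq1}2^j\,O(D)^{41j}\,2^{-Dj/2}$, with an implied constant independent of $D$. This is at most $\frac1{10}$ for large $D$.

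(e) \textit{For given $X\subseteq U\cap A$ and $Y\subseteq U\cap B$ of size $\lceil m/2400\rceil$, no cross path goes from $X$ to $Y$.} By (\ref{equ::mix}), the probability is at most $\exp(-D\cdot\Omega(\eta n))$. The contribution is at most $4^{|U|}$ times this, which is at most $\frac1{10}$ for large $D$.

By Lemma \ref{lem::LLL}(ii), some outcome avoids all these events. By (a) and (b), the walks are paths whose interiors are disjoint and avoid $R$. By (c), every test set contains $O(Kh)=O(K^2\eta\delta)$ interior vertices. A minimal set violating (R1) would give an event (d). Finally, (e) gives (R2).
\end{proof}

Let $X\subseteq A$ and $Y\subseteq B$ be sets of terminals of a router. A \textit{network} from $X$ to $Y$ consists of vertex-disjoint trees, rooted at vertices of $X\cup Y$ and built from tree paths, together with cross paths from leaves of the trees rooted in $X$ to leaves of the trees rooted in $Y$. Each of its cross paths determines a \textit{route} from a root in $X$ to a root in $Y$. We require every edge of the network to lie on a route. Routes with no common end are disjoint.

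Direct the network from $X$ to $Y$. It is then acyclic. As $K$ is even, the hubs of a tree lie on the same side as its root. Hence every non-terminal vertex in $A$ has exactly one incoming edge, and every non-terminal vertex in $B$ has exactly one outgoing edge. Thus the edges directed from $B$ to $A$ form a perfect matching of the non-terminal vertices. We call them \textit{rungs}. The rungs can be ordered so that every route meets them in increasing order. A route has length $1$ modulo $4$, so it has an even number of rungs.

We shall make two kinds of \textit{requests}, each with a parameter $s\leq m/600$.
\begin{itemize}
\item \textit{Link}: given $|X|=|Y|=s$, find a network consisting of $s$ disjoint routes from $X$ to $Y$.
\item \textit{Join}: given $|X|,|Y|\leq70s$, find a network that has a route between any $s$-subset of $X$ and any $s$-subset of $Y$.
\end{itemize}
They are met by the tree-growing method of Feldman, Friedman and Pippenger \cite{FFP,FP}, with unused branches rolled back as in \cite{DKN}.

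\begin{lem}\label{lem::request}
In a router of capacity $m$, requests can be met one after another by networks that share only terminals. A request with parameter $s$ uses $O(s\log(m/s))$ hubs. This holds as long as each terminal occurs in at most $20$ requests and at most $m/2$ hubs have been used.
\end{lem}

\begin{proof}
A \textit{state} is a set of tree paths with distinct final hubs, in which the number $a(x)$ of paths starting at each vertex $x$ is at most $20$. Let $U'$ be the set of their final hubs, and let $N(X)$ be the set of hubs reached by all tree paths of the router from $X$. The function
$$\sigma(X)=|N(X)\setminus U'|-\sum_{x\in X}(20-a(x))$$
is submodular. Call the state \textit{good} if $\sigma(X)\geq0$ whenever $|X|\leq m$. The empty state is good by (R1). Removing a path never decreases $\sigma$, so it preserves goodness.

We claim that if a good state has $|U'|\leq m$ and $a(x)<20$, then some path from $x$ can be added so that the state remains good. Call $X$ \textit{tight} if $|X|\leq m$ and $\sigma(X)=0$. By (R1), tight sets have size at most $m/20$. By submodularity, the union of two tight sets is then tight. Let $X^*$ be the largest tight set not containing $x$. Since $\sigma(X^*\cup\{x\})\geq0$, some tree path from $x$ ends outside $U'\cup N(X^*)$. Adding it leaves $\sigma$ unchanged on sets containing $x$ and on tight sets, and lowers it by at most one elsewhere. This proves the claim.

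For a join request, let $h$ be a power of two with $m/1200<hs\leq m/600$. Using the claim, give each vertex of $X\cup Y$ one child, and grow from that child a complete binary tree with $h$ leaves. This needs at most $280hs\leq m/2$ new hubs. Consider an $s$-subset of $X$ and an $s$-subset of $Y$. By (R2), a maximal family of disjoint cross paths between their leaves has at least $m/2400$ members. In total there are at most $Dm$ cross paths between leaves, and at most $2^{140s}$ pairs of subsets. Hence, with positive probability, $O(s)$ randomly chosen cross paths serve all pairs. Keep the routes through these cross paths, and remove all other new tree paths from the state. Each route has $O(\log(m/s))$ hubs.

For a link request, find the routes one at a time. When $i$ terminals remain on each side, grow trees from them as above with $m/1200<hi\leq m/600$. By (R2) there is a route. Keep it and remove the other new tree paths. The total number of hubs used is $\sum_{i\leq s}O(\log(m/i))=O(s\log(m/s))$. In both cases $a(x)$ increases by at most one at each terminal of the request.
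\end{proof}

\begin{lem}\label{lem::absorb}
There is an $O(\eps^6)$-sparse set $Z$ with $\Gamma\subseteq Z\subseteq V\setminus Q$ and the following property. Suppose that $\mathcal P$ is a family of vertex-disjoint paths in $G$ whose interiors partition $V\setminus Z$, and whose ends lie in $\Gamma$, equally many in $A$ and in $B$. Then $G$ is hamiltonian.
\end{lem}

\begin{proof}
Call the vertices of $\Gamma\cup\Pi$ \textit{ports}. By Lemma \ref{lem::router} with $\eta=\eps^{19}$, there is a first router with the ports as terminals and with hubs $U_1$, which avoids $Q\cup U_2$. Its vertex set is $O(\eps^{13})$-sparse. By Lemma \ref{lem::router} with $\eta=\eps^{12}$, there is a second router with hubs $U_2$ which avoids $Q$, and whose terminals are all the vertices of the first router. Its vertex set is $O(\eps^6)$-sparse and will contain $Z$.

In the second router we make only link requests, and we call the resulting paths \textit{connectors}. From now on, routes and rungs refer to the first router. A \textit{new} port is a vertex of $\Pi$ that has not been used before.

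Given a network and an integer $s$, we cover its rungs by $s$ paths as follows. Split the ordered list of rungs into consecutive batches of size $s$, the last one possibly smaller. Start $s$ paths at new ports in $B$. For each batch in turn, use one link request to extend as many of the paths as there are rungs in the batch to the $A$-ends of these rungs, and continue along the rungs. Finally, link the $s$ paths to new ports in $A$. We call the resulting paths \textit{threads}. Each thread meets its rungs in increasing order, and traverses each of them from $A$ to $B$.

A \textit{system} is a family of vertex-disjoint nontrivial paths whose ends are ports, equally many in $A$ and in $B$. To \textit{switch} a route means to delete its rungs and add its other edges.

{\flushleft\bf Claim.} Let $\mathcal F$ be a system that is disjoint from the $s$ threads of a network. Let $\mathcal R$ be a set of disjoint routes of this network whose ends are ends of paths of $\mathcal F$. Suppose that every path of $\mathcal F$ containing the $A$-end of a route of $\mathcal R$ contains no other end of such a route, or that the same holds for $B$-ends. Then adding the threads to $\mathcal F$ and switching the routes of $\mathcal R$ gives a system of $|\mathcal F|+s-|\mathcal R|$ paths.

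\medskip
Switching raises the degrees of the ends of the routes from one to two, and preserves all other degrees. So we only need to exclude cycles. First ignore $\mathcal F$. Direct the threads as they were built, and direct the added edges from $A$ to $B$. All indegrees and outdegrees are then at most one. Every connector or added edge between two rungs leads to a later rung, so this digraph is a union of directed paths. A cycle in the whole graph must therefore contain one of these paths that runs from the $A$-end of a route to the $B$-end of a route. The paths of $\mathcal F$ at these two vertices would both have both of their ends on routes, contrary to the hypothesis. This proves the claim.

\medskip
We now describe the construction. None of the requests depends on $\mathcal P$. Only the choice of routes to be switched does.

First, link every vertex of $\Gamma$ by a connector to a new port on the opposite side. Together with $\mathcal P$, these connectors form a system. Let $s_0$ be the least power of two with $64s_0\geq|\Gamma|$, so that $s_0=\Theta(\eps^{20}n)$. We perform one round for each $s=s_0,s_0/2,\ldots,1$. At the start of a round we know sets of ports $X\subseteq A$ and $Y\subseteq B$, independent of $\mathcal P$ and of size at most $64s$, which contain all ends of the current system. In particular, the system has at most $64s$ paths.

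{\flushleft\bf Step 1.} Reducing the number of paths.

Make a join request from $X$ to $Y$ with parameter $s$, and cover its rungs by $s$ threads. Suppose that the system has $k$ paths. As many of them have both ends in $A$ as have both ends in $B$. So we can select $\lfloor k/2\rfloor$ ends in $A$ and $\lfloor k/2\rfloor$ ends in $B$, all on different paths. A maximal set of disjoint routes between the selected ends has at least $\lfloor k/2\rfloor-s+1$ members. By the claim, switching them leaves at most $k/2+2s$ paths. Add the ends of the threads to $X$ and $Y$.

Do this six times. Then $|X|,|Y|\leq70s$, and the system has at most $5s$ paths.

{\flushleft\bf Step 2.} Removing the ends in $X$.

Add to the system $7s$ connectors between new ports, and let $Y'$ be the set of their $B$-ends. Make a join request from $X$ to $Y'$ with parameter $s$. For $X'\subseteq X$, let $N(X')$ be the set of vertices of $Y'$ reached by routes from $X'$. If $|X'|\geq s$, then $|N(X')|>6s$.

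Choose $X_0\subseteq X$ maximal subject to $|N(X_0)|\leq|X_0|\leq6s$. Then $|X_0|<s$. By maximality, $|N(X')|\geq|X'|$ for every $X'\subseteq X\setminus X_0$ with $|X'|\leq5s$. Add $|X_0|$ further connectors between new ports, and link $X_0$ to their $B$-ends in the first router. Cover the rungs of the union of these two networks by $s$ threads.

The system has at most $5s$ ends in $X$. By Hall's theorem, there are disjoint routes from all of them to $B$-ends of the new connectors. Switch these routes. The claim applies, because only one end of each new connector is used. Now no end lies in $X$.

{\flushleft\bf Step 3.} Removing the ends in $Y$.

There are still at most $5s$ ends in $Y$. Repeat Step 2 with the two sides interchanged.

\medskip
All ends of the system are now ends of the at most $18s$ paths, connectors or threads, that were added in Steps 2 and 3. The ends of these paths form the sets $X$ and $Y$ for the next round. This is allowed, since $18s\leq64\cdot\frac s2$.

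After the last round, $|X|,|Y|\leq18$. Take new ports $x^*\in A$ and $y^*\in B$. For every $x\in X\cup\{x^*\}$ and $y\in Y\cup\{y^*\}$, find a route from $x$ to $y$ by a separate link request. Cover all their rungs by one thread from $y^*$ to $x^*$, which treats the routes one after another.

Let $x_0y_1x_1\cdots y_rx_ry_{r+1}$ be one of these routes. Its rungs are the edges $y_ix_i$, and $r$ is even. Writing $\leadsto$ for a connector, the thread contains the stretch $x_1y_1\leadsto x_2y_2\leadsto\cdots\leadsto x_ry_r$. Switching the route replaces this stretch by the two paths
$$x_0y_1\leadsto x_2y_3\leadsto\cdots\leadsto x_ry_{r+1}\qquad\text{and}\qquad x_1y_2\leadsto x_3y_4\leadsto\cdots\leadsto x_{r-1}y_r.$$
So it joins $x_0$ to $y_{r+1}$ and leaves a thread from $y^*$ to $x^*$. Different routes affect disjoint stretches.

Add the thread to the system. Arrange all the paths cyclically so that at each junction an end in $A$ faces an end in $B$. This is possible because as many paths have both ends in $A$ as have both ends in $B$. Switching the route at each junction gives a single cycle. Let $Z$ be the set of vertices of all connectors and threads in the construction. The cycle covers both $Z$ and the interiors of the paths of $\mathcal P$, so it is hamiltonian.

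It remains to check that all requests can be met. We use $O(s_0)$ new ports, while $\Pi$ has $\Theta(\eps^{19}n)$ vertices on each side. Every request has parameter $O(s_0)$. In the first router, a port occurs in at most $1+6+2$ requests, or in at most $1+19$ if it takes part in the final stage. The number of hubs used there is
$$\sum_sO\big(s\log(n/s)\big)=O(\eps^{20}n\log\delta)=o(\eps^{19}n),$$
where $s$ runs over $s_0,s_0/2,\ldots,1$. In the second router, each terminal occurs in at most one request. A network of round $s$ has $O(Ks\log(n/s))$ rungs, and hence $O(K\log(n/s))$ batches. The number of hubs used there is
$$\sum_sO\big(Ks\log^2(n/s)\big)=O(\eps^{17}n\log^2\delta)=o(\eps^{12}n).$$
The initial connectors and the final stage are covered by the terms $s=s_0$ and $s=1$. Hence Lemma \ref{lem::request} applies throughout.
\end{proof}

\subsection{Completing the cycle}

\begin{proof}[\bf Proof of Theorem \ref{thm::G}]
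Let $Z$ be given by Lemma \ref{lem::absorb}, and let $G'=G-(Z\cup Q)$. The set $Z\cup Q$ is $\eps^5$-sparse. By Lemma \ref{lem::delete}, $G'$ has a mixed weighting $(z,p)$ with all degrees $2$. Let $F$ be the linear forest given by Lemma \ref{lem::round}, and put $r=2-d_F$. Since $r-d_p=d_z-d_F$, every vertex $v$ of $G'$ satisfies
\begin{equation}\label{equ::row}
\sum_u\frac{p(uv)\,r(u)}{d_p(u)d_p(v)}=1+O(\delta^{-1/50}).
\end{equation}

Let $M=\lceil\eps^{-22}\rceil$. Give each path of $F$, including the trivial ones, an independent random direction and a random label from $\{1,\ldots,M\}$. A vertex $u$ is the first vertex of a path with a given label with probability $r(u)/(2M)$, and the same holds for last vertices. Apply Lemma \ref{lem::conc} with $N=\delta$ to the indicators of these events and of the labels. By (\ref{equ::row}), we may fix an outcome such that for every $v\in V(G')$ and every $j$,
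$$\sum_u\frac{2M\,p(uv)}{d_p(u)d_p(v)}=1+O(\delta^{-1/50}+M\delta^{-1/4})=1+o(\eps^{22}),$$
whether $u$ runs over the first vertices or over the last vertices of the paths labelled $j$. We may also assume that every vertex of $G$ has $O(\delta/M)$ neighbours with each label.

Define a weighted digraph on $V\setminus Z$ as follows.
\begin{itemize}
\item The directed edges of $F$ have weight $1$.
\item If $uv\in E$, where $u$ is the last vertex of a path labelled $j$ and $v$ is the first vertex of a path labelled $j+1$, then the arc $uv$ has weight $(1-\eps^{22})\,2Mp(uv)/(d_p(u)d_p(v))$.
\item The $2k_0$ chosen edges in $Q$ are directed arbitrarily and have a common weight $\lambda\in[0,1]$.
\end{itemize}
This digraph is acyclic. Let $1-f^+(v)$ and $1-f^-(v)$ be the total weights leaving and entering $v$. Then $f^+,f^-\geq0$, and both are at most $2\eps^{22}$ outside $Q$ and the paths labelled $1$ or $M$. With $f=f^++f^-$, we get
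\begin{equation}\label{equ::def}
f(V(G'))=O(\eps^{22}n)\qquad\text{and}\qquad f(N_G(v)\setminus Z)=O(\eps^{21}\delta)\quad\text{for all }v\in V.
\end{equation}

Put $A'=A\setminus Z$ and $B'=B\setminus Z$. The set $Q$ contributes $2k_0(4-2\lambda)-6k_0=2k_0(1-2\lambda)$ to $f(A')-f(B')$. Since $k_0=\Theta(\eps^{21}n)$, by (\ref{equ::def}) we can choose $\lambda$ so that $f(A')=f(B')$. Let $w_A$ and $w_B$ be the total weights of the arcs inside $A'$ and inside $B'$. Then
$$f^+(A')-f^-(B')=|A'|-|B'|-w_A+w_B=f^-(A')-f^+(B').$$
The two outer expressions have sum zero. Therefore
\begin{equation}\label{equ::bal}
f^+(A')=f^-(B')\qquad\text{and}\qquad f^+(B')=f^-(A').
\end{equation}

Now consider the following flow problem, in which all arcs have capacity one. Each $v\in V\setminus Z$ gives a node $v^+$ of supply one and a node $v^-$ of demand one. Each arc $uv$ of our digraph gives an arc $u^+v^-$. There are arcs from $v^+$ to the $H$-neighbours of $v$ in $\Gamma^+$, and arcs to $v^-$ from the $H$-neighbours of $v$ in $\Gamma^-$. Finally, there are two extra nodes. The first has arcs from all of $\Gamma^+\cap B$ and to all of $\Gamma^-\cap A$. The second has arcs from all of $\Gamma^+\cap A$ and to all of $\Gamma^-\cap B$.

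This problem has a fractional solution. Use the given weights on the arcs $u^+v^-$, and divide $f^\pm(v)$ equally among the $\Omega(\eps^{20}\delta)$ neighbours of $v$ in $\Gamma^\pm$. By (\ref{equ::def}), each vertex of $\Gamma$ carries flow $O(\eps)\leq1$. By (\ref{equ::bal}), flow is conserved at the two extra nodes.

Hence there is an integral solution. Since our digraph is acyclic, it corresponds to vertex-disjoint paths from $\Gamma^-$ to $\Gamma^+$ whose interiors partition $V\setminus Z$. Conservation at the extra nodes shows that equally many of their ends lie in $A$ and in $B$. By Lemma \ref{lem::absorb}, $G$ contains a hamiltonian cycle.
\end{proof}

\begin{remark}
Some lower bound on $\mu_2$ is necessary in Theorem \ref{thm::L}. Indeed, Shan \cite{Sh} constructed non-hamiltonian $\frac32$-tough regular graphs of arbitrarily large degree, and regular graphs satisfy $\mu_n\leq2\delta$. We have not optimized the exponent $1-1/2000$, and we do not know whether a constant lower bound on $\mu_2$ suffices. For $t\geq\frac32$, Theorem \ref{thm::L} remains true with any constant smaller than $3$ in place of $\frac{3-t}{2-t}$. We do not determine the best constant in that range.
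\end{remark}

\end{document}
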